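# A short elementary proof that sets of integers have large sum-free subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from first principles that every set of $N$ nonzero integers has a sum-free subset of size at least $N/3+\sqrt{\log N}/6000$. This contains Bedert's bound $N/3+c\log\log N$ and its recent improvement by Han and Zhong. Their proof relies on a deep estimate from work on the Duffin–Schaeffer conjecture. We replace that estimate by an identity which expresses an averaged pair count as a sum of squares.

## 1. Introduction

A set is *sum-free* if it contains no $x,y,z$ with $x+y=z$. Let $S(A)$ be the size of the largest sum-free subset of a finite set $A\subset\mathbb Z$.

### Previous results

Erdős [7] proved that $S(A)\ge N/3$ for every set $A$ of $N$ nonzero integers. Alon and Kleitman [1] improved this to $(N+1)/3$. Bourgain [4] obtained $(N+2)/3$ for sets of $N\ge3$ positive integers, and Shakan [12] gave another proof of that bound. Eberhard, Green and Manners [6] showed that the constant $1/3$ cannot be increased. A recent preprint of Zhang [14] gives sets with $S(A)\le N/3+O(N/\log N)$.

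Bedert [2, Theorem 1.2] answered the long-standing question of whether the excess over $N/3$ must tend to infinity, by proving
$$S(A)\ge N/3+c\log\log N .$$
His proof uses inverse theorems for the Fourier $L^1$ norm, dense Freiman models, sieving, and several McGehee–Pigno–Smith constructions.

Han and Zhong [9] improved the excess to $c\sqrt{\log N}$ for sets of positive integers. To my knowledge, theirs is both the best bound and the simplest previous proof. They give a short reduction to a statement about the spacing of reduced fractions with denominators in an arbitrary finite set. They prove that statement using local congruence counts, a mean value bound for multiplicative functions, and a bilinear estimate of Koukoulopoulos, Maynard and Yang [11, Proposition 7.2]. This last input is deep. It is proved by the method of GCD graphs, which was developed to settle the Duffin–Schaeffer conjecture [10].

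### The result

**Theorem 1.** *Let $A$ be a set of $N\ge1$ nonzero integers. There is a real number $x$ for which the set*
$$A_x=\{a\in A:\ 1/3<\{ax\}<2/3\}$$
*has at least $N/3+\sqrt{\log N}/6000$ elements. Consequently*
$$S(A)\ \ge\ \frac N3+\frac{\sqrt{\log N}}{6000}.$$

Here $\{y\}$ is the fractional part of $y$. The second assertion follows from the first by Erdős's observation that $A_x$ is sum-free: two numbers in $(1/3,2/3)$ have their sum in $(2/3,4/3)$.

Since $\sqrt{\log N}\ge\log\log N$ for $N\ge2$, Theorem 1 contains Bedert's main theorem. It also gives his formulation in terms of dilates [2, Theorem 2.2], without passing to a Freiman-isomorphic copy of $A$. His structure theorem and his $L^1$ refinement [2, Theorems 1.3 and 4.3] are separate statements, which we do not address.

If $0\in A$, we discard it, as in [2]. This gives $S(A)\ge (N-1)/3+\sqrt{\log(N-1)}/6000$, which exceeds $N/3+\log\log N$ for all large $N$. Some restriction on $N$ is necessary in this case, since $S(\{0,1,2\})=1$.

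### What is new

The new contribution is the proof of the spacing statement, Lemma 2. Instead of bounding the number of close pairs of fractions at one scale, we integrate its difference from the expected number over all scales. The integral can be evaluated exactly, and it is a sum of squares. This removes the input from [11], together with all the estimates involving primes and multiplicative functions.

The order $\sqrt{\log N}$ is due to Han and Zhong, and so is the reduction to the spacing statement. Sections 3 and 4 follow their plan, with a shorter convexity step, and are proved in full. The whole proof uses nothing beyond Möbius inversion and Hölder's inequality. In particular, it uses no Fourier analysis.

### Notation

Logarithms are natural, and $y_+=\max(y,0)$. The symbols $\mathbb E$ and $\mathbb P$ refer to a uniformly random $x\in[0,1)$. Every function of $x$ below has period $1$, so its mean is unchanged by translation. The *denominator* of a rational number is its positive denominator in lowest terms.

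## 2. Isolated fractions

**Lemma 2.** *Let $D$ be a nonempty finite set of positive integers, and let $Z\subset\mathbb R$ be the set of all rationals whose denominator lies in $D$. There is an $h>0$ such that*
$$\mathbb P\big(\text{the interval }(x,x+h)\text{ contains exactly one point of }Z\big)\ \ge\ \frac1{25}.$$

*Proof.* The set $Z$ has period $1$. Let $n=|Z\cap[0,1)|$. For $t>0$ put
$$\nu_t(x)=|Z\cap(x,\,x+t/n)|,\qquad P(t)=\mathbb E\,[\nu_t(\nu_t-1)]\ge0 .$$
Then $\mathbb E\,\nu_t=t$. For a Poisson random set of the same density, $P(t)$ would equal $t^2$. We show that $P(t)$ is at most $t^2$ on average over $t$.

**Step 1: a formula for $P(t)$.** Two points $z<z'$ both lie in $(x,x+t/n)$ for a set of real $x$ of measure $(t/n-(z'-z))_+$. By periodicity,
$$P(t)=2\sum_{z\in Z\cap[0,1)}\ \sum_{z'\in Z,\ z'>z}\Big(\frac tn-(z'-z)\Big)_+ .\tag{1}$$

The group $\frac1d\mathbb Z$ consists of the rationals whose denominator divides $d$. Möbius inversion therefore gives a finite expansion
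$$1_Z=\sum_d w_d\,1_{\frac1d\mathbb Z},\qquad\text{where } w_d=\sum_{q\in D,\ d\mid q}\mu(q/d).$$
In particular $n=\sum_d w_d\,d$.

For given $d$ and $e$, write $g=\gcd(d,e)$ and $\ell=\operatorname{lcm}(d,e)$, so that $g\ell=de$. We have $\frac1d\mathbb Z+\frac1e\mathbb Z=\frac1\ell\mathbb Z$ and $\frac1d\mathbb Z\cap\frac1e\mathbb Z=\frac1g\mathbb Z$. Hence, as $z$ ranges over $\frac1d\mathbb Z\cap[0,1)$ and $z'$ over $\frac1e\mathbb Z$, the difference $z'-z$ takes each value in $\frac1\ell\mathbb Z$ exactly $g$ times. Inserting the expansion of $1_Z$ into (1), and squaring the formula for $n$, we get
$$P(t)=\sum_{d,e}w_dw_e\cdot 2g\sum_{m\ge1}\Big(\frac tn-\frac m\ell\Big)_+,
\qquad
t^2=\sum_{d,e}w_dw_e\cdot g\ell\,\frac{t^2}{n^2}.$$
Subtracting,
$$t^2-P(t)=\sum_{d,e}w_dw_e\,\frac g\ell\ \theta\Big(\frac{\ell t}{n}\Big),\tag{2}$$
where
$$\theta(s)=s^2-2\sum_{m\ge1}(s-m)_+=\lfloor s\rfloor+\{s\}^2 .$$

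**Step 2: a sum of squares.** For $s>0$ we have $0<\theta(s)\le\min(s,s^2)$, so $\kappa=\int_0^\infty\theta(s)s^{-5/2}\,ds$ is finite and positive. Integrate the finite sum (2) against $t^{-5/2}$, substituting $s=\ell t/n$ in each term. Since $(g/\ell)\,\ell^{3/2}=\sqrt{de}\,\sqrt g$, this gives
$$\int_0^\infty\frac{t^2-P(t)}{t^{5/2}}\,dt=\frac{\kappa}{n^{3/2}}\sum_{d,e}w_dw_e\sqrt{de}\,\sqrt{\gcd(d,e)} .$$

Let $J$ be the positive multiplicative function with $J(p^i)=p^{i/2}-p^{(i-1)/2}$ for primes $p$ and $i\ge1$. Then $\sum_{r\mid m}J(r)=\sqrt m$, because both sides are multiplicative and the sum telescopes when $m$ is a prime power. Taking $m=\gcd(d,e)$, we obtain
$$\int_0^\infty\frac{t^2-P(t)}{t^{5/2}}\,dt=\frac{\kappa}{n^{3/2}}\sum_{r\ge1}J(r)\Big(\sum_{d:\ r\mid d}w_d\sqrt d\Big)^2\ \ge\ 0.\tag{3}$$

**Step 3: conclusion.** We have $t^2-P(t)=t-\operatorname{Var}(\nu_t)\le t$. Using this in (3) on the range $t\ge1$ gives
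$$\int_0^1\frac{P(t)}{t^{5/2}}\,dt\ \le\ \int_0^1t^{-1/2}\,dt+\int_1^\infty t^{-3/2}\,dt=4.\tag{4}$$

Every nonnegative integer $\nu\ne1$ satisfies $\nu(\nu-1)\ge\nu$, so $P(t)\ge t-\mathbb P(\nu_t=1)$. If the lemma were false, we would have $P(t)\ge t-1/25$ for every $t>0$. The left side of (4) would then be at least
$$\int_{1/25}^1\Big(t-\frac1{25}\Big)t^{-5/2}\,dt=8-\frac{248}{75}>4,$$
a contradiction. $\square$

The factorisation of the GCD matrix in Step 2 is classical; see Smith [13] and Beslin and Ligh [3]. The connection between mean squares for reduced fractions and GCD sums goes back to Franel [8].

## 3. Every nonempty set fluctuates

Let $f(y)=2/3$ if $1/3<\{y\}<2/3$, and let $f(y)=-1/3$ otherwise. The function $f$ is even and has mean zero. For a finite set $B$ of nonzero integers, put
$$F_B(x)=\sum_{b\in B}f(bx).$$
This is a step function of mean zero, and $F_A(x)=|A_x|-N/3$. The next lemma is a version of [9, Lemma 2.1].

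**Lemma 3.** *If $B$ is nonempty, then $\mathbb E\,|F_B|^{1/2}\ge1/50$.*

*Proof.* Let $\chi(y)=\pm1$ if $y$ is an integer congruent to $\pm1$ modulo $3$, and let $\chi(y)=0$ for all other real $y$. The jump of $f$ at $y$, meaning its right limit minus its left limit, is $\chi(3y)$. Since $f(bx)=f(|b|x)$, the jump of $F_B$ at $z$ is the integer
$$\sum_{b\in B}\chi(3|b|z).$$

Put $M=\max_{b\in B}|b|$. Every term of this sum vanishes unless $z=u/q$ in lowest terms, with $3\mid q$ and $q\le3M$. For such $z$ we have $\chi(u)=\pm1$, and the jump equals
$$\chi(u)\sum_{b\in B:\ q\mid 3b}\chi(3|b|/q).$$
So whether the jump is nonzero depends only on $q$. It is nonzero for $q=3M$, since then only $b=\pm M$ can occur and each term of the last sum is $1$. Thus the set $Z$ of points where $F_B$ has a nonzero jump has the form considered in Lemma 2.

Take $h$ from that lemma. With probability at least $1/25$, the interval $(x,x+h)$ has irrational endpoints and contains exactly one point of $Z$. In that case $F_B(x+h)-F_B(x)$ is a nonzero integer, so
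$$|F_B(x)|^{1/2}+|F_B(x+h)|^{1/2}\ge1 .$$
Taking expectations gives $2\,\mathbb E|F_B|^{1/2}\ge1/25$. $\square$

## 4. Proof of Theorem 1

In this section $x$ ranges over the irrationals, which affects no expectation. Let $T=\max_xF_A(x)$. The maximum exists because $F_A$ takes finitely many values. It is positive because $F_A$ has mean zero and equals $-N/3$ near $0$. We must show that $\log N\le(6000\,T)^2$.

For $j\ge0$, let $B_j$ be the set of elements of $A$ divisible by $3^j$ but not by $3^{j+1}$. Let $k$ be the number of nonempty sets $B_j$. Define
$$Y_j=2T-\sum_{i\ge j}F_{B_i}.$$
Then $\mathbb E\,Y_j=2T$ and $Y_{j+1}-Y_j=F_{B_j}$. Also $Y_0=2T-F_A\ge T$, and $Y_j=2T$ for all large $j$.

For irrational $y$ we have $f(y)+f(y+1/3)+f(y+2/3)=0$. Hence averaging $f(ax)$ over the three shifts $x\mapsto x+r/3^{j+1}$, $r=0,1,2$, gives zero when $a\in B_j$. When $3^{j+1}\mid a$, these shifts leave $f(ax)$ unchanged. Therefore
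$$Y_{j+1}(x)=\frac13\sum_{r=0}^2Y_j\Big(x+\frac r{3^{j+1}}\Big).\tag{5}$$
(This averaging is used in [12] and [9].) By induction, $Y_j\ge T>0$ for every $j$.

**A lower bound for $k$.** By (5) and positivity, $Y_j\le3Y_{j+1}$. If $B_j$ is empty, then $Y_j=Y_{j+1}$. It follows that $Y_0\le3^k\cdot2T$. Near $0$ we have $Y_0=2T+N/3$, so
$$N\le 6T\cdot3^k.\tag{6}$$

**An upper bound for $k$.** Divide (5) by $Y_{j+1}^2$, which has period $3^{-j-1}$, and take expectations. This gives $\mathbb E[1/Y_{j+1}]=\mathbb E[Y_j/Y_{j+1}^2]$, and hence
$$\mathbb E\,\frac{F_{B_j}^2}{Y_jY_{j+1}^2}
=\mathbb E\Big[\frac1{Y_j}-\frac2{Y_{j+1}}+\frac{Y_j}{Y_{j+1}^2}\Big]
=\mathbb E\frac1{Y_j}-\mathbb E\frac1{Y_{j+1}} .$$
By Hölder's inequality with exponents $4,4,2$,
$$\big(\mathbb E|F_{B_j}|^{1/2}\big)^4
\le\Big(\mathbb E\,\frac{F_{B_j}^2}{Y_jY_{j+1}^2}\Big)\,(\mathbb E Y_j)\,(\mathbb E Y_{j+1})^2
=8T^3\Big(\mathbb E\frac1{Y_j}-\mathbb E\frac1{Y_{j+1}}\Big).$$
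Now sum over all $j\ge0$. The right side telescopes, and Lemma 3 applies to each of the $k$ nonempty sets on the left. Thus
$$\frac k{50^4}\le8T^3\Big(\mathbb E\frac1{Y_0}-\frac1{2T}\Big)\le8T^3\Big(\frac1T-\frac1{2T}\Big)=4T^2,$$
that is,
$$k\le(5000\,T)^2.\tag{7}$$

Finally, combine (6) and (7), using $\log3<1.1$ and $\log y\le y^2$ for $y>0$:
$$\log N\le k\log3+\log(6T)\le(1.1\cdot5000^2+36)\,T^2\le(6000\,T)^2 .$$
This proves Theorem 1. $\square$

## 5. Remarks

Neither remark is needed for the proof.

**1.** Inequality (4) also recovers the pair-counting estimate [9, Lemma 3.3] for which Han and Zhong use [11], with an explicit constant. In the notation of Section 2, let $0<\delta<1/4$, and let $R$ count the ordered pairs of distinct points of $Z$ modulo $1$ at circular distance at most $\delta/n$. By (1), $P(t)\ge R(t-\delta)_+/n$. So (4) gives
$$4\ge\frac Rn\int_\delta^1(t-\delta)\,t^{-5/2}\,dt\ge\frac Rn\Big(\frac4{3\sqrt\delta}-2\Big)\ge\frac R{3n\sqrt\delta},$$
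and therefore $R\le12\sqrt\delta\,n$.

**2.** By (5), the functions $Y_j$ form a positive reverse martingale. The telescoping argument for (7) is an elementary instance of the principle that the $L^1$ norm of a martingale controls its square function in probability; see Burkholder [5]. Han and Zhong use a truncated quadratic and Markov's inequality at this point. Using $1/Y_j$ avoids the truncation.

## References

[1] N. Alon and D. J. Kleitman, *Sum-free subsets*, in: A Tribute to Paul Erdős, Cambridge Univ. Press, 1990, 13–26.

[2] B. Bedert, *Large sum-free subsets of sets of integers via $L^1$-estimates for trigonometric series*, arXiv:2502.08624 (2025).

[3] S. Beslin and S. Ligh, *Greatest common divisor matrices*, Linear Algebra Appl. 118 (1989), 69–76.

[4] J. Bourgain, *Estimates related to sumfree subsets of sets of integers*, Israel J. Math. 97 (1997), 71–92.

[5] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966), 1494–1504.

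[6] S. Eberhard, B. Green and F. Manners, *Sets of integers with no large sum-free subset*, Ann. of Math. (2) 180 (2014), 621–652.

[7] P. Erdős, *Extremal problems in number theory*, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181–189.

[8] J. Franel, *Les suites de Farey et le problème des nombres premiers*, Nachr. Ges. Wiss. Göttingen (1924), 198–201.

[9] D. Han and Q. Zhong, *The lower bound for sum-free subsets of sets of integers*, arXiv:2611.38923 (2026).

[10] D. Koukoulopoulos and J. Maynard, *On the Duffin–Schaeffer conjecture*, Ann. of Math. (2) 192 (2020), 251–307.

[11] D. Koukoulopoulos, J. Maynard and D. Yang, *An almost sharp quantitative version of the Duffin–Schaeffer conjecture*, arXiv:2404.14628 (2024).

[12] G. Shakan, *On the largest sum-free subset problem in the integers*, arXiv:2207.14210 (2022).

[13] H. J. S. Smith, *On the value of a certain arithmetical determinant*, Proc. London Math. Soc. 7 (1875/76), 208–212.

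[14] X. Zhang, *A logarithmic saving in the sum-free subset problem*, arXiv:2611.31828 (2026).
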